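\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=22truemm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
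\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Rationality for simple group schemes]{Retract rationality at every prime for\\ finite connected simple group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finite connected non-abelian simple group scheme over an algebraically closed field of characteristic $p>3$. We prove that $B\Gamma$ is $\ell$-retract rational for every prime $\ell$, except possibly when $\Gamma$ comes from $\psl_n$ with $p^2\mid n$ or from a Melikian algebra. This covers all Lie algebras of Cartan type, graded or not. For the classical types other than $\psl_n$ with $p\mid n$ and $E_8$ with $p=5$, we prove stable rationality. We also show that $B\Gamma$ is separably unirational in every positive characteristic, without exception. The main tool is a way of modifying torsors by toral elements which preserves liftability.
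\end{abstract}

\maketitle

\section{Introduction}

Saltman \cite{Sal1} showed that the classifying space of a finite group over an algebraically closed field need not be retract rational. Simple groups are expected to behave better, and Kunyavski\u{\i} \cite{Kun} proved that their complex classifying spaces have trivial unramified Brauer group.

Let $k$ be an algebraically closed field of characteristic $p>0$. For finite \emph{connected} $k$-group schemes, counter-examples to Noether's problem were recently given by Erol and Valloni \cite{EV}. Their group schemes are nilpotent, and the classifying spaces are not even separably unirational. We consider the simple case. The finite connected non-abelian simple $k$-group schemes are the height one group schemes $\Gamma(L)$ whose Lie algebra is the centerless $p$-envelope of a finite dimensional simple Lie algebra $L$ (cf.\ \cite{Viv}). For $p>3$, such an $L$ is classical (this includes the exceptional root systems), of Cartan type, or a Melikian algebra with $p=5$ (cf.\ \cite{PS,Str}).

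\begin{ques}\label{ques}
Is $B\Gamma(L)$ retract rational for every simple Lie algebra $L$?
\end{ques}

Otabe \cite[Theorem 1.3]{Ota} gave an affirmative answer for the generalized Witt algebras $W(m;\bm n)$ with $p>3$, provided that $\bm n=\bm 1$ or $m=1$. He also treated the Frobenius kernels of $\SL_n$ and $\mathrm{Sp}_{2n}$. Our main result answers the prime-by-prime form of the question (cf.\ Definition \ref{def:ret}) for nearly the whole classification.

\begin{thm}(cf.\ Theorems \ref{thm:classical} and \ref{thm:cartan})\label{int:main}
Suppose that $p>3$. Let $L$ be a simple Lie algebra which is neither $\psl_n$ with $p^2\mid n$ nor a Melikian algebra. Then $B\Gamma(L)$ is $\ell$-retract rational for every prime $\ell$. In particular, its unramified Brauer group vanishes, and any smooth proper model of it is universally $\mathrm{CH}_0$-trivial.
\end{thm}

The substance lies in the prime $\ell=p$. No grading on $L$ is assumed, so the theorem includes the continuous families of non-graded Hamiltonian algebras. In many cases we obtain a stronger conclusion.

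\begin{thm}(cf.\ Theorems \ref{thm:classical} and \ref{thm:cartan})\label{int:global}
Suppose that $p>3$.
\begin{enumerate}
\item If $L$ is classical, and is neither $\psl_n$ with $p\mid n$ nor of type $E_8$ with $p=5$, then $B\Gamma(L)$ is stably rational.
\item $B\Gamma(L)$ is retract rational if $L$ is $\psl_n$ with $p^2\nmid n$, one of the non-graded algebras $S(m;\bm 1;\Phi(\tau))^{(1)}$ and $H(2;\bm 1;\Phi(\tau))^{(1)}$, or any $W(m;\bm n)$.
\end{enumerate}
\end{thm}

The next result does not use the classification. It shows that the obstruction of \cite{EV} never occurs for a simple group scheme.

\begin{thm}(cf.\ Corollary \ref{cor:sep})\label{int:sep}
For every $p>0$ and every simple Lie algebra $L$, the space $B\Gamma(L)$ is separably unirational.
\end{thm}

We do not settle Question \ref{ques} in full. Outside Theorem \ref{int:global}, our proof of Theorem \ref{int:main} needs field extensions of degree prime to $p$. For the two excluded families we prove only Theorem \ref{int:sep}. For $\psl_n$, the question is equivalent to a lifting problem for central simple algebras (cf.\ Remark \ref{rem:psl}).

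Section \ref{sec:classical} treats the classical types. As in \cite{Sal2,Mer1,Ota}, we approach retract rationality by lifting torsors from residue fields. In Section \ref{sec:conn}, we regard torsors as connections and prove that twisting by a toral element does not affect liftability. In Section \ref{sec:cartan}, a torsor of Cartan type determines a purely inseparable field extension. We lower its degree by successive twists, until the torsor can be lifted directly. The use of prime-to-$p$ extensions in this step is modelled on Kato's treatment of logarithmic forms \cite{Kato}. Unlike \cite{Ota}, we do not use the automorphism group scheme of $L$.

\section{Simple group schemes of classical type}\label{sec:classical}

\subsection{Preliminaries}

For an affine $k$-group scheme $G$ of finite type, we put $BG=V^\circ/G$, where $V^\circ$ is a dense open subset of a representation on which $G$ acts freely with a quotient variety. Its stable birational class depends only on $G$.

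\begin{definition}(cf.\ \cite{Mer2}; we use the formulation in \cite{CT})\label{def:ret}
A variety $X$ is \emph{$\ell$-retract rational} if there are a variety $X'$, an open subset $U$ of an affine space, and morphisms $X'\to U\to X$ whose composite is dominant and generically finite of degree prime to $\ell$. It is \emph{retract rational} if the degree can be taken to be $1$.
\end{definition}

\begin{rem}
Let $X$ be smooth and $\ell$-retract rational for all $\ell$. An unramified Brauer class extends over $X$ by purity, and its pull-back to $U$ is unramified, hence zero. So it is killed by all the degrees $[k(X'):k(X)]$, and it vanishes. If $X$ is also proper, lines in $U$ show that the generic point becomes rationally equivalent to a fixed $k$-point over each $k(X')$. By taking norms, the same holds over $k(X)$. This gives the last assertion of Theorem \ref{int:main}.
\end{rem}

A \emph{test ring} $(R,\fm)$ is a local ring of a smooth $k$-variety. Base fields are assumed finitely generated over $k$, so they are test rings too. A $G$-torsor over a field $\kappa$ is \emph{liftable} if it extends to every test ring with residue field $\kappa$. The following is a form of the standard criterion (cf.\ \cite{Mer1}).

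\begin{lem}\label{lem:crit}
Liftability is preserved by field extensions. If all $G$-torsors over fields are liftable, then $BG$ is retract rational. If each becomes liftable over a finite extension of degree prime to $\ell$, then $BG$ is $\ell$-retract rational.
\end{lem}

\begin{proof}
The field $\kappa$ is the residue field of a point of an affine space. Hence a liftable torsor is the fiber, at some $u\in U(\kappa)$, of a torsor $P$ over an open subset $U$ of an affine space. Conversely, such a fiber is liftable because $U(R)\to U(\kappa)$ is surjective. This proves the first assertion.

Suppose that the generic fiber of $V^\circ\to BG$ becomes such a fiber $P_u$ over a finite extension $K'$ of $k(BG)$. The variety $Y=(P\times V^\circ)/G$ is open in a vector bundle over $U$, which we may assume trivial. The equivariant map $P_u\to V^\circ$ defines a $K'$-point of $Y$ above the generic point of $BG$. It spreads out to the required morphisms $X'\to Y\to BG$.
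\end{proof}

A torsor under a finite connected group scheme is trivialized by a purely inseparable extension. For such group schemes, $\ell$-retract rationality is therefore automatic when $\ell\ne p$.

\subsection{Frobenius kernels of simply connected groups}

Let $p>3$, and let $G$ be a simple simply connected group. Let $\Fr\colon G\to G$ be the Frobenius endomorphism of its split $\F_p$-form, and put $G_{(r)}=\Ker\Fr^r$. The simple group scheme of the same type is $G_{(1)}$, except that $\Gamma(\psl_n)=\SL_{n(1)}/\mu_p$ when $p\mid n$.

\begin{thm}\label{thm:classical}
\begin{enumerate}
\item If $(G,p)\ne(E_8,5)$, then $BG_{(r)}$ is stably rational for all $r\ge1$.
\item If $p\mid n$ and $p^2\nmid n$, then $B\Gamma(\psl_n)$ is retract rational.
\item If $(G,p)=(E_8,5)$, then $BG_{(1)}$ is $5$-retract rational.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T$ be a split maximal torus, with normalizer $N(T)$ and Weyl group $\mathsf W$. Let $\mathsf W_p$ be a Sylow $p$-subgroup of $\mathsf W$. Every $G$-torsor over a field reduces to $N(T)$, since the twisted group has a maximal torus.

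(1) We claim that $H^1(\kappa,G_{(r)})\to H^1(\kappa,G)$ is trivial. This is clear for $\SL_n$, so we exclude type $A$.

The character group of $T$ contains a permutation $\mathsf W_p$-lattice of index prime to $p$. In types $B,C,D$, take $\bigoplus\Z\epsilon_i$. The other cases with $\mathsf W_p\ne1$ are $(E_6,5)$, $(E_7,5)$, $(E_7,7)$ and $(E_8,7)$. There $\mathsf W_p$ is generated by a $p$-cycle in a subsystem of type $A_p$. It permutes the basis $\epsilon_i-\epsilon_{p+1}$ of the root lattice of $A_p$, which has discriminant $p+1$. We take the sum of this lattice and its orthogonal complement.

By restriction and corestriction, for any $\mathsf W$-torsor $w$ the group $H^1(\kappa,{}_wT)$ is thus killed by an integer $n$ prime to $p$. The lifts of $w$ to $N(T)$, if there are any, form a principal homogeneous set under this group. The endomorphism $\Fr$ is the identity on $\mathsf W$ and the $p$-th power on $T$. So it acts on this set, and every lift $\nu$ satisfies
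\[
\Fr^s_*\nu=\nu+(1+p+\dots+p^{s-1})(\Fr_*\nu-\nu).
\]
As $x\mapsto px+1$ permutes $\Z/n$, the coefficient is divisible by $n$ for some $s\ge r$. Thus every $G$-torsor $Q$ satisfies $Q\simeq\Fr^s_*Q$ for some $s\ge r$. The claim follows.

Take $V^\circ\subset V$ for the group $G_{(r)}$. By the claim, the $G$-torsor $(V^\circ\times G)/G_{(r)}\to BG_{(r)}$ is generically trivial. Its total space is open in a vector bundle over $G/G_{(r)}\simeq G$. Since $G$ is rational, we obtain (1).

(2) We have $(\SL_n/\mu_p)/\Gamma(\psl_n)\simeq\SL_n$ and $(\GL_n/\mu_p)/(\SL_n/\mu_p)\simeq\mathbb G_m$. These quotients are special and rational, so $B\Gamma(\psl_n)$ is stably birational to $B(\GL_n/\mu_p)$ (cf.\ \cite[Proposition 2.8]{Ota}). Over a local ring, torsors under $\GL_n/\mu_p$ are classified by Azumaya algebras of degree $n$ whose Brauer class is killed by $p$. Over a field, such an algebra is a matrix algebra over an algebra of degree $p$, because $p^2\nmid n$. Central simple algebras of prime degree lift to local rings by Saltman's theorem \cite[\S5]{Sal2}. Now apply Lemma \ref{lem:crit}.

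(3) The preimage of $\mathsf W_5$ in $N(T)$ lies in a subgroup of type $A_4A_4$,
\[
H=(\SL_5\times\SL_5)/\{(\zeta,\zeta^c)\mid\zeta\in\mu_5\},\qquad c\in\F_5^*.
\]
Let $\sigma$ be the cyclic permutation matrix, and put $\delta(\zeta)=\mathrm{diag}(1,\zeta,\dots,\zeta^4)$. The elements $(\sigma,\sigma)$, $(\delta(\zeta),\delta(\zeta)^c)$ and $(1,\zeta')$ commute in $H$. They define a homomorphism $J=\Z/5\times\mu_5\times\mu_5\to H$.

A $G_{(1)}$-torsor is a $G$-torsor $Q$ with a section of $\Fr_*Q$. After an extension of degree prime to $5$, the torsor $Q$ reduces to $H$, and its image under the first projection $H\to\PGL_5$ is a cyclic algebra. This image comes from the first two factors of $J$. Two $H$-torsors with the same image differ by a class in $H^1(\kappa,\SL_1(C))=\kappa^*/\mathrm{Nrd}\,C^*$ for an algebra $C$ of degree $5$, and such a class comes from the central $\mu_5$. Hence $Q$ comes from a $J$-torsor.

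This $J$-torsor lifts to any test ring $R$ with residue field $\kappa$, and gives a lift $\widetilde Q$ of $Q$. The group $\Fr(J)$ is generated by a unipotent element, so it lies in a split unipotent subgroup. Thus $\Fr_*\widetilde Q$ is trivial. The given section lifts, since $G(R)\to G(\kappa)$ is surjective.
\end{proof}

\begin{rem}\label{rem:psl}
For any $n$ divisible by $p$, the proof of (2) identifies Question \ref{ques} for $\psl_n$ with the lifting problem for algebras of degree $n$ and exponent dividing $p$. It also shows that $B\Gamma(\psl_p)$ is stably birational to $B\PGL_p$.
\end{rem}

\section{Torsors under group schemes of height one}\label{sec:conn}

In this section $p$ is arbitrary, and $\Gamma\subset\GL(V)$ has height one and Lie algebra $\g$.

\subsection{Connections}

For a test ring $R$, put $T_R=\Der_k(R)$, and write $M_R=R\otimes_kM$ for a $k$-vector space $M$. By a \emph{$\g$-connection} over $R$ we mean an operator $\nabla=d+\alpha$ on $V_R$, with $\alpha\in\g\otimes\Omega_{R/k}$, such that $\xi\mapsto\nabla_\xi$ preserves brackets and $p$-th powers on $T_R$.

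We recall Cartier descent \cite[Theorem 5.1]{Katz}. If $M$ is an $R$-module with an integrable connection of $p$-curvature zero, then $M=R\otimes_{R^p}M^\nabla$, where $M^\nabla$ is the module of horizontal elements. In particular, horizontal elements of $M/\fm M$ lift to horizontal elements of $M$. The following consequence is well known.

\begin{lem}\label{lem:dict}
There is a bijection, functorial in $R$, between $\g$-connections over $R$ and isomorphism classes of $\Gamma$-torsors over $R^p$.
\end{lem}

\begin{proof}
Let $\Spec C$ be a torsor over $R^p$. We have $f^p\in R^p$ for $f\in C$, so $f\mapsto(f^p)^{1/p}$ is an $R$-point. It is unique, as $\Gamma(R)=1$. The descent datum for this trivialization, restricted to the first neighborhood of the diagonal, gives $\alpha$. Conversely, a $\g$-connection acts on $k[\Gamma]_R$ through invariant derivations, and we put $C=k[\Gamma]_R^\nabla$. These constructions are mutually inverse by Cartier descent.
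\end{proof}

As $R\mapsto R^p$ permutes the test rings, a torsor is liftable exactly when its connection is.

\subsection{Twisting by toral elements}

An element $D$ is \emph{toral} if $D^p=D$. Let $D\in\g_\kappa^\nabla$ be toral, with eigenspaces $M_i$ on $V_\kappa^\nabla$, and let $a\in\kappa^*$. Then $\nabla'=\nabla+D\,da/a$ is a $\g$-connection, because its horizontal elements
\begin{equation}\label{eq:twist}
V_\kappa^{\nabla'}=\bigoplus_{i=0}^{p-1}a^{-i}M_i
\end{equation}
span $V_\kappa$. Horizontal elements of $\g_\kappa$ commuting with $D$ stay horizontal, so the construction can be repeated with commuting toral elements. The next result avoids having to lift a toral element to a toral element over a test ring.

\begin{prop}\label{prop:twist}
Let $\nabla$ be a $\g$-connection over $\kappa$, and let $D\in\g^\nabla_\kappa$. Let $\kappa'/\kappa$ be finite and separable, let $a\in\kappa'^*$, and let $Q_1\in\kappa'[X]$ be an additive polynomial such that $D_1=Q_1(D)$ is toral. Then $\nabla$ is liftable if and only if
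\[
\nabla'=\nabla+\Tr_{\kappa'/\kappa}(D_1\,da/a)
\]
is liftable.
\end{prop}

\begin{proof}
The conjugates of $D_1=Q_1^p(D)$ are horizontal and commute. So $\nabla'$ is a $\g$-connection, and $D$ is horizontal for it. By symmetry, it suffices to lift $\nabla'$ to a test ring $R$, given a lift $\widetilde\nabla$ of $\nabla$.

Lift $D$ to a horizontal $\widetilde D\in\g_R$. Its characteristic polynomial on $V_R$ has coefficients in $R^p$. Let $\lambda_1,\dots,\lambda_n$ be its roots, and put
\[
\Pi(X)=\prod_{c\in\F_p^n}\Bigl(X-\sum_ic_i\lambda_i\Bigr)=X^{p^n}+\sum_{i<n}r_iX^{p^i}\in R^p[X].
\]
Then $\Pi(\widetilde D)=0$. Let $\mathcal E$ be the $R$-scheme of polynomials $Q=\sum_{i<n}q_iX^{p^i}$ with $Q^p\equiv Q\pmod\Pi$. Its equations are $q_i=q_{i-1}^p-r_iq_{n-1}^p$, where $q_{-1}=0$. Hence $\mathcal E$ is affine and \'etale over $R$, and the $q_i$ are $p$-th powers. So $D'=Q(\widetilde D)$ is toral and horizontal over $\mathcal E$.

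The polynomial $Q_1$ takes values in $\F_p$ on the roots of $\Pi$ modulo $\fm$. For large $s$, the remainder of $Q_1^{p^s}$ on division by $\Pi$ is therefore a $\kappa'$-point of $\mathcal E$, at which $D'$ specializes to $D_1$. Replacing $a$ by a norm, we may assume that $\kappa'$ is the residue field of this point.

Let $K$ be the fraction field of $R$. Let $K'$ be the function field of the component $\mathcal E_0$ containing our point, and let $R'$ be the integral closure of $R$ in $K'$. By Zariski's main theorem, $\mathcal E_0$ is open in the semi-local scheme $\Spec R'$, and our point is a maximal ideal $\fm_0$. Choose $h\in R'$ with $h\equiv1\pmod{\fm_0}$ which vanishes at the other maximal ideals and on the complement of $\mathcal E_0$. Then
\begin{equation}\label{eq:trace}
\Tr_{K'/K}(hy)\bmod\fm=\Tr_{\kappa'/\kappa}(y\bmod\fm_0)\qquad(y\in R').
\end{equation}
Indeed, over the henselization of $R$, the ring $R'$ splits into local factors. The factor at $\fm_0$ is finite \'etale. In every other factor, $hy$ lies in the maximal ideal, and hence so does its trace.

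Let $b\in R'$ lift $a-1$, and put $\widetilde a=1+h^{ps}b\in R'^*$. For large $s$, the form
\[
D'\,d\widetilde a/\widetilde a=h^{ps}\,\widetilde a^{-1}D'\,db
\]
has coefficients in $hR'$ with respect to a basis of $\g\otimes\Omega_{R/k}$. Its trace $\eta$ thus lies in $\g\otimes\Omega_{R/k}$, and (\ref{eq:trace}) gives
\begin{equation}\label{eq:eta}
\eta\bmod\fm=\Tr_{\kappa'/\kappa}(a^{-1}D_1\,db)\quad\text{in }\g\otimes\Omega_{R/k}\otimes_R\kappa.
\end{equation}
The conjugates of $D'$ commute, being polynomials in $\widetilde D$. So $\widetilde\nabla+\eta$ is a $\g$-connection over a Galois closure of $K'$, and hence over $R$. It lifts $\nabla'$ by (\ref{eq:eta}).
\end{proof}

\begin{cor}\label{cor:sep}
If $\g$ is spanned by toral elements, then $B\Gamma$ is separably unirational. This applies to every $\Gamma(L)$.
\end{cor}

\begin{proof}
Let $D_1,\dots,D_n$ be a basis of toral elements, and let $R$ be the local ring of $\A^n$ at the origin. Start with $\nabla=d$, and apply the above construction successively to each $D_i$, with $\kappa'=\kappa=k$, $a=1$ and $b=x_i$. By (\ref{eq:eta}), we get a $\g$-connection $d+\alpha$ with $\alpha\equiv\sum D_i\,dx_i\pmod\fm$.

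Let $\Spec C$ be its torsor, and let $\varepsilon\colon C\to R$ be evaluation at the identity of $\Gamma$. Since $d\varepsilon(f)=-\varepsilon(\alpha f)$, the image of $\varepsilon$ contains a $p$-basis of $R$. So $\varepsilon$ is surjective, and it is bijective by comparison of ranks over $R^p$. Spreading out, we obtain a torsor $P$ over an open subset of an affine space, with $P$ smooth. Then $(P\times V^\circ)/\Gamma$ is rational and is smooth over $B\Gamma$.

Now let $\Gamma=\Gamma(L)$. The scheme of toral elements of $\g$ is smooth: if $D$ is toral modulo a square-zero ideal, then $D^p$ is a toral lift. So the span of the toral elements contains the tangent vectors $[x,D]$ to this scheme, for $x\in\g$ and $D$ toral. It is thus a restricted ideal. It is non-zero because $\g$ is not nilpotent, and hence it equals $\g$.
\end{proof}

\subsection{Unipotent extensions}

The following lemma plays the role of the gerbe argument in \cite[Lemma 2.13]{Ota}. It does not require a flat filtration of the kernel. Let $\U\subset\GL_n$ be the upper unitriangular group, with Lie algebra $\fu$.

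\begin{lem}\label{lem:unip}
Let $R$ be a test ring with residue field $\kappa$. Let $\cA\subset T_R\oplus\fu_R$ be an $R$-module of operators on $R^n$, closed under brackets and $p$-th powers. Suppose that $\cA\to T_R$ is surjective, and that its kernel $\fk$ is a direct summand of $\fu_R$. Let $\bar\nabla$ be a $\fu$-connection over $\kappa$. Suppose that for each $\xi\in T_R$ preserving $\fm$, the operator $\bar\nabla_{\bar\xi}$ is the reduction of an element of $\cA$ above $\xi$. Then $\bar\nabla$ lifts to a connection with all $\nabla_\xi\in\cA$.
\end{lem}

\begin{proof}
Let $H\subset\U_R$ be the finite flat height one subgroup with Lie algebra $\fk$. Let $\xi+D\in\cA$ act on $R[\U]$ as the derivation which extends $\xi$ and sends the generic matrix $\bm g$ to $-D\bm g$. Let $C$ be the ring of invariants. By Cartier descent, $R\otimes_{R^p}C$ is the coordinate ring of $H\backslash\U_R$.

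So $C$ is smooth over $R^p$, and its fibers are homogeneous under right translation by $\U$. A homogeneous variety under a split unipotent group over any field is an affine space (Rosenlicht; see \cite[Theorem 1]{Bri}). A flat finitely generated algebra over a regular local ring, whose fibers are polynomial rings, becomes a polynomial ring after adjoining variables \cite[Corollary 3.5]{Asa}. Hence every $R^p$-algebra map $C\to\kappa^p$ lifts to $R^p$.

For $g\in\U(R)$, $f\in C$ and $\xi+D\in\cA$, the chain rule gives
\begin{equation}\label{eq:chain}
\xi(f(g))=df_g(\xi(g)+Dg).
\end{equation}
Choose $\bar g\in\U(\kappa)$ with $\bar\nabla$-horizontal columns. Every derivation of $\kappa$ lifts to $R$, so (\ref{eq:chain}) shows that $f(\bar g)\in\kappa^p$ for $f\in C$. Lift this evaluation map to $\rho\colon C\to R^p$, and define a lift $g$ of $\bar g$ by $g_{ij}^p=\rho(\bm g_{ij}^p)$. Then $f(g)^p=\rho(f^p)$, whence $f(g)=\rho(f)\in R^p$.

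By (\ref{eq:chain}), the vector $\xi(g)+Dg$ is killed by the differential of $\U_R\to H\backslash\U_R$, so it lies in $\fk g$. Therefore $\nabla_\xi=\xi-\xi(g)g^{-1}$ belongs to $\cA$. This is the required lift.
\end{proof}

\section{Simple group schemes of Cartan type}\label{sec:cartan}

Throughout this section $p>3$.

\subsection{Differential forms and Lie algebras of Cartan type}\label{sec:setup}

Let $B=R[w_1,\dots,w_q]/(w_1^p,\dots,w_q^p)$, with $R$ a test ring. A closed form $\eta\in\Omega_{B/R}$ can be written as $df+\sum c_i(\eta)w_i^{p-1}dw_i$ with a unique $c(\eta)\in R^q$. Let $\eta(0)\in R^q$ be its value at the origin. Put $\psi(\eta)=\eta(0)^{(p)}-c(\eta)$, where $(p)$ denotes the entrywise $p$-th power. We use the standard formulas for the Cartier operator,
\begin{equation}\label{eq:cartier}
c(f^{p-1}df)=df(0)^{(p)},\qquad \eta(D^p)-D^{p-1}(\eta(D))=\sum c_i(\eta)D(w_i)^p.
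\end{equation}
Thus $\psi(\eta)$ is the $p$-curvature of $d+\eta$. It vanishes if and only if $\eta=dh/h$ with $h\in B^*$.

Let $\cO=\cO(m;\bm n)$ be the divided power algebra, and put $W=W(m;\bm n)=\bigoplus\cO\partial_i$ and $N=\sum n_i$. The algebra $\cO$ is a truncated polynomial ring in the $N$ variables $y_{ij}=x_i^{(p^j)}$, $0\le j<n_i$. The submodule $W\subset\Der_k\cO$ is the common kernel of the closed forms
\[
\theta_{ij}=dy_{ij}+y_{i,j-1}^{p-1}\,dy_{i,j-1}\qquad(1\le j<n_i).
\]
Write $\theta=(\theta_{ij})$. Its stabilizer is the restricted subalgebra $\fw=\{D\mid\theta(D)\in k^{N-m}\}$.

We recall the description of the simple algebras $L\ne W$ of Cartan type, due to Kac, Wilson, Kuznetsov and Skryabin (cf.\ \cite[\S3]{PS}, \cite[\S4.2 and Chapter 6]{Str}). Each is the stable derived algebra of a subalgebra $\widehat L\subset W$, and the values of $L$ at the origin span $\bigoplus k\partial_i$.
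\begin{itemize}
\item In types $S$ and $H$, the algebra $\widehat L$ is the annihilator of a volume form, respectively a closed non-degenerate $2$-form, $u\omega_0$. Here $\omega_0\in\bigwedge W^*$, and $u$ is a unit of the completed divided power algebra with $du/u\in W^*$. The form is of the \emph{first kind} if $u\in\cO$, in which case we take $u=1$. Otherwise it is of the \emph{second kind}.
\item In type $K$, the algebra $\widehat L$ is the stabilizer of $\cO\omega_0$, where $\omega_0\in W^*$ is the standard contact form.
\end{itemize}
Let $\cL$ be the dual of $\cO\omega_0$, with dual generator $t_0$. Then $\omega=\omega_0\otimes t_0$ is an invariant $\cL$-valued form. In types $S$ and $H$ we identify $t_0$ with $u$. In type $K$, the module $\cH=\Ker\omega$ carries the non-degenerate Levi form $\omega([-,-])$. Define $\cD\colon\cL\to\widehat L$ by
\[
\iota_{\cD(g)}\omega=dg\wedge dz_3\wedge\dots\wedge dz_m\ \ (S),\qquad
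\iota_{\cD(g)}\omega=dg\ \ (H),\qquad \omega(\cD(g))=g\ \ (K).
\]
In type $S$ this depends on a choice of $z_3,\dots,z_m$ whose differentials are part of a basis of $W^*$. We need one more fact from the cited description. In type $S$ the image of $\cD$ lies in $L$. In types $H$ and $K$ it contains $L$, and $\cL'=\cD^{-1}(L)$ has codimension at most one in $\cL$.

These definitions extend to any base ring. We have $\cD(g)g=0$, and $\cD(g)z_i=0$ in type $S$. For a generator $t$ of $\cL$, it follows that
\begin{equation}\label{eq:jacobi}
\cD(ft)=f\cD(t)+\pi_t(df),\qquad \cD(ft)\,t=-\cD(t)(f)\,t.
\end{equation}
Here $\pi_t\colon W^*\to W$ is $\cO$-linear and alternating, and $\pi_{ht}=h\pi_t$. Put $W'=\bigcap\Ker dz_i\subset W$ in type $S$, and $W'=W$ otherwise. The image of $\pi_t$ is $W'$ in types $S$ and $H$, and is $\cH$ in type $K$. In every case $W'=\im\pi_t+\cO\cD(t)$.

Let $\g\subset\fw$ be the restricted subalgebra generated by $L$, where $L=W$ is allowed. It acts on $W$ and $\cL$, and $L$-equivariant maps between these modules and their tensor constructions are $\g$-equivariant.

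\begin{lem}\label{lem:basic}
\begin{enumerate}
\item Evaluation at the origin $\g\to k^N$ is surjective, and so is $\theta\colon\g\to k^{N-m}$. If $L=W$, then $\g=\fw$.
\item If an ideal $J\subset\cO_R$ has non-zero image in $\cO_{R/\fm}$, then $\cL'_R+J\cL_R=\cL_R$.
\item $\g$ is the Lie algebra of $\Gamma(L)$.
\item For a form of the second kind, there is a closed $\beta\in\Omega_{\cO/k}$ with the following properties. The connection $\nabla^{\cL}t_0=\beta\otimes t_0$ is $\g$-equivariant. The vector $\psi(\beta)$ is non-zero and is supported on the indices $(i,0)$. Each $D\in\g$ acts on $\cL$ as $\nabla^\cL_D+\lambda(D)$ with $\lambda(D)\in k$, and $(\theta,\lambda)\colon\g\to k^{N-m+1}$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $D\in\fw$ and $j\ge1$, we have $\theta_{ij}(D)=D(y_{ij})(0)$, and (\ref{eq:cartier}) gives $D^p(y_{ij})(0)=D(y_{i,j-1})(0)^p$. Apply this repeatedly to elements of $L$ with value $\partial_i$ at the origin. Note that, as a consequence, $\cO$ has no proper non-zero $\g$-stable ideal.

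(2) If $\cL'\ne\cL$, the largest $\cO$-submodule of $\cL'$ is $\g$-stable, hence zero. So $\cL'$ is complementary to the one-dimensional socle of $\cL$. Now use Nakayama's lemma.

(3) Suppose that $D\ne0$ is central in $\g$. The ideal generated by $D(\cO)$ is $\g$-stable, so $D$ does not vanish at the origin. Choose $f$ in the maximal ideal $J$ of $\cO$ such that $Df$ is a unit and, if $L\neq W$, $\pi_t(df)$ does not vanish at the origin. By (2) for $J^3$ and (\ref{eq:jacobi}), $L$ contains an element congruent to $f\pi_t(df)$ modulo $J^2W$. For $L=W$, take $f\partial_1$ instead. This element does not commute with $D$. So $\g$ is centerless.

(4) The first cohomology of $\bigwedge W^*$ is spanned by the forms $x_i^{(p^{n_i}-1)}dx_i$. These are restrictions of the closed forms $-y_{i,n_i-1}^{p-1}dy_{i,n_i-1}$. Hence $du/u$ extends to a closed $\beta\in\Omega_{\cO/k}$. Any such extension has $\psi(\beta)\ne0$, since $u\notin\cO$. The vector $\psi(a\theta_{ij})$ has entry $a^p$ at $(i,j)$, entry $-a$ at $(i,j-1)$, and no others. So we obtain the required support by adding a $k$-linear combination of the $\theta_{ij}$.

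The algebra $L$ acts through the integrable connection $\nabla^\cL$, which gives equivariance. Its $p$-curvature takes values in $k$, which gives $\lambda$. If $(\theta,\lambda)$ were not surjective, we would have $\lambda=\sum a_{ij}\theta_{ij}$ on $\g$. Then $\g$ would act through the connection defined by $\beta'=\beta+\sum a_{ij}\theta_{ij}$. The action is restricted, so (1) would give $\psi(\beta')=0$, a contradiction.
\end{proof}

\subsection{Lifting along a transversal}

Let $L\ne W$. A \emph{transversal} over $R$ is a surjection $\varphi\colon\cO_R\to B$ of augmented $R$-algebras, with $B$ as above and $q=N-m$, whose kernel $I$ induces an isomorphism $d\colon I/I^2\to W_B^*$. Here $W_B=B\otimes_\cO W$, and similarly for $\cL_B$.

Given a generator $t$ of $\cL_B$, we call a basis $e_1,\dots,e_m$ of $W_B$ \emph{adapted} in the following situations. In type $S$, it has volume $1$ for $\omega/t$. In type $H$, it is symplectic for $\omega/t$. In type $K$, we have $\omega(e_m)=t$, and the other vectors form a symplectic basis of $\cH_B$ for the Levi form divided by $t$. Let $\fs\subset\mathfrak{gl}_m$ be the corresponding Lie algebra $\mathfrak{sl}_m$, $\mathfrak{sp}_m$ or $\mathfrak{sp}_{m-1}\ltimes k^{m-1}$.

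\begin{lem}\label{lem:jets}
Fix a transversal and an adapted basis.
\begin{enumerate}
\item The derivations $\varphi D$, $D\in\g_R$, are exactly the $\Delta\in\Der_R(\cO_R,B)$ with $\theta(\Delta)\in R^{N-m}$.
\item Let $\fk_1$ be the kernel of $D\mapsto\varphi D$. Its image in $\operatorname{End}_B\cL_B=B$ is $0$ for the first kind, $R$ for the second kind, and $B$ in type $K$.
\item Let $\fk_2$ be the kernel of the map in (2). Its image in $\operatorname{End}_BW_B$ is $B\otimes\fs$.
\end{enumerate}
Hence the kernel $\fk$ of the map in (3) is a direct summand of $\g_R$, and its formation commutes with reduction modulo $\fm$.
\end{lem}

\begin{proof}
The elements of $\cD(I^3\cL_R)$ act trivially on $B$, $\cL_B$ and $W_B$. By Lemma \ref{lem:basic}(2), we may therefore use any $\cD(g)$ as if it belonged to $L_R$. Let $f_1,\dots,f_m$ generate $I$. In type $S$, we let $(z_3,\dots,z_m)$ run over the tuples obtained by omitting two generators $f_i,f_j$.

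(1) By Lemma \ref{lem:basic}(1), it suffices to obtain the submodule $W_B$ on which $\theta$ vanishes. For $f\in I$ we have $\cD(ft_0)\equiv\pi_{t_0}(df)\pmod I$. These elements span $W_B$ in types $S$ and $H$. In type $K$ they span $\cH_B$, and we use in addition $\omega(\cD(g))=g$.

(2) For the first kind, $t_0$ is invariant. For the second kind, $\fk_1$ acts through $\lambda$. There is $D\in\g$ with $\theta(D)=0$ and $\lambda(D)=1$, and by the proof of (1) it is congruent modulo $L_R$ to an element of $\fk_1$. In type $K$, given $h\in B$, choose $f\in I$ with $df=h\omega_0$ in $W_B^*$. Then $\varphi\cD(ft_0)=0$, and $\cD(ft_0)$ acts on $\cL_B$ as $-h$.

(3) The image lies in $B\otimes\fs$, since $\omega$ is invariant. The action on $W_B$ is dual to that on $I/I^2$. For $f,f'\in I$, the element $\cD(ff't_0)$ acts trivially on $B$ and $\cL_B$, and acts on $I/I^2$ as $f\pi_{t_0}(df')+f'\pi_{t_0}(df)$. These operators span the required algebra in types $H$ and $K$. In type $S$, the multiples of $f_i^2$ and $f_if_j$ give the off-diagonal elementary matrices and the differences of the diagonal ones.

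The last assertion follows because the three images are free $R$-modules, of ranks independent of $R$.
\end{proof}

\begin{prop}\label{prop:trans}
Let $\bar\nabla$ be a $\g$-connection over $\kappa$. Suppose either that $L=W$, or that there are horizontal $f_1,\dots,f_m\in\cO_\kappa$ which vanish at the origin and have $\det(\partial_if_j)$ invertible. Then $\bar\nabla$ is liftable.
\end{prop}

\begin{proof}
Let $R$ be a test ring with residue field $\kappa$. Put $\bar B=\cO_\kappa$ if $L=W$, and $\bar B=\cO_\kappa/(f_1,\dots,f_m)$ otherwise. Let $\bar\varphi\colon\cO_\kappa\to\bar B$ be the projection.

\emph{Step 1: the algebra.} Since $\bar B$ is spanned by horizontal elements, it has truncated coordinates $w_1,\dots,w_q$ such that $w_i+\bar a_i$ is horizontal for some $\bar a_i\in\kappa$. Lift $\bar a_i$ to $a_i\in R$. Give $B=R[w]/(w_i^p)$ the connection $\nabla^B$, acting by derivations, for which the $w_i+a_i$ are horizontal.

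Lie derivatives of closed forms are exact. So $c$ is a horizontal surjection from the module of closed forms onto $R^q$ with the trivial connection. By Cartier descent, a closed horizontal form $\bar\eta$ on $\bar B$ has a closed horizontal lift $\eta$, and we may prescribe $c(\eta)$ to be any lift of $c(\bar\eta)$ in $(R^p)^q$.

\emph{Step 2: the map.} We lift $\bar\varphi$ to $\varphi\colon\cO_R\to B$ so that all $\varphi^*\theta_{ij}$ are horizontal. Choose lifts $\varphi(y_{i0})$ in the augmentation ideal. Suppose that $v=\varphi(y_{i,j-1})$ has been chosen. Take a closed horizontal lift $\eta$ of $\bar\varphi^*\theta_{ij}$ with $c(\eta)=dv(0)^{(p)}$. By (\ref{eq:cartier}), the form $\eta-v^{p-1}dv$ is exact. Let $\varphi(y_{ij})$ be its primitive vanishing at the origin.

If $L=W$, then $\varphi$ is an isomorphism. It transports $\nabla^B$ to a connection on $\cO_R$ which kills $\theta$, that is, to a $\fw$-connection. This finishes that case. Otherwise $\varphi$ is a transversal, by Nakayama's lemma.

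\emph{Step 3: the frame.} For the first kind, put $t=t_0$. Otherwise choose a horizontal generator $\bar t=\bar ht_0$ of $\cL_{\bar B}$. In type $K$, let $t$ be any lift of it.

For the second kind, the form $\bar\gamma=\bar\varphi^*\beta+d\bar h/\bar h$ is closed and horizontal, because $\nabla^\cL\bar t=\bar\gamma\otimes\bar t$. Lift it to a closed horizontal form $\gamma$, so that $\psi(\gamma)\in(R^p)^q$. Let $b_i\in k$ be the entries of $\psi(\beta)$ at $(i,0)$. Some $b_i$ is non-zero, so the lifts $\varphi(y_{i0})$ in Step 2 can be chosen to satisfy
\[
\psi(\varphi^*\beta)=\sum_ib_i\,d\varphi(y_{i0})(0)^{(p)}=\psi(\gamma).
\]
Then $\gamma=\varphi^*\beta+dh/h$, where $h$ can be scaled to lift $\bar h$. Put $t=ht_0$.

In every case, $W_{\bar B}$ has a horizontal adapted basis, by linear algebra over the local ring $\bar B^{\bar\nabla}$. Lift it to a basis $(e_i)$ of $W_B$ adapted to $t$.

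\emph{Step 4: the connection.} Let $\cA$ consist of the operators $\delta=\xi+D$, with $\xi\in T_R$ and $D\in\g_R$, such that
\[
\varphi\delta=\nabla^B_\xi\varphi,\qquad \delta t=0,\qquad \delta e_i=0\quad(1\le i\le m).
\]
The first condition ensures that $\delta$ acts on $\cL_B$ and $W_B$. The $R$-module $\cA$ is closed under brackets and $p$-th powers, and the kernel of $\cA\to T_R$ is $\fk$.

We show that $\cA\to T_R$ is surjective. For $\xi\in T_R$, the map $\Delta=\nabla^B_\xi\varphi-\varphi\xi$ is an $R$-linear derivation, and $d(\theta(\Delta))=\nabla^B_\xi(\varphi^*\theta)=0$. So the first condition can be met, by Lemma \ref{lem:jets}(1). Write $\delta t=gt$. For the first kind $g=0$. For the second kind, $\delta$ commutes with $\nabla^\cL$, so $dg=\nabla^B_\xi\gamma=0$ and $g\in R$. Hence Lemma \ref{lem:jets}(2) lets us arrange $\delta t=0$ in all cases. The matrix of the $\delta e_i$ then lies in $B\otimes\fs$, and we remove it by Lemma \ref{lem:jets}(3).

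The graded algebra $\bigoplus I^j/I^{j+1}$ is a truncated polynomial ring over $B$ on the basis $(e_i^*)$ of $I/I^2$. The monomials in the $w_i+a_i$ and the $e_i^*$, with exponents less than $p$, form an $R$-basis of it killed by $\cA$. Lifting them, we get a basis of $\cO_R$ in which $\cA\subset T_R\oplus\fu_R$.

Finally, the operators $\bar\nabla_{\bar\xi}$ satisfy the three conditions over $\kappa$. They are reductions of elements of $\cA$, since $\cA\to T_R$ is surjective and $\fk$ commutes with reduction. Lemma \ref{lem:unip} now gives the lift.
\end{proof}

\subsection{Vector fields with controlled eigenvalues}

Let $L\ne W$, and let $\nabla$ be a $\g$-connection over $\kappa$. Put $F=\kappa^p$ and $A=\cO_\kappa^\nabla$. Evaluation at the origin maps $A$ onto a field $E$ with $F\subset E\subset\kappa$. Its kernel is the nilradical $\fn$. We call $[E:F]$ the \emph{degree} of $\nabla$. It is unchanged by finite separable extensions of $\kappa$.

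The $F$-algebra $A$ has dimension $p^N$ and has $N$ generators, whose $p$-th powers lie in $F$. Choose some of them which map to a $p$-basis of $E/F$, and translate the others into $\fn$. This gives
\begin{equation}\label{eq:A}
A\simeq E[v_1,\dots,v_s]/(v_1^p,\dots,v_s^p).
\end{equation}
The objects of \S\ref{sec:setup} descend to $F$ by taking horizontal elements. We write $W_E=E\otimes_AW_\kappa^\nabla$, and similarly for the other modules. If $D$ acts on a finite dimensional $F$-space $M$, let $\Lambda(M)\subset\overline F$ be the additive group generated by its eigenvalues.

\begin{prop}\label{prop:field}
Suppose that $d\fn$ does not span $W_E^*$. Then there are $D=\cD(g)\in L_\kappa^\nabla$ and $\mu\in F$ such that
\[
D\fn\subset\fn,\qquad \Lambda(E)\ne0,\qquad \Lambda(A)\subset\Lambda(E)+\F_p\mu.
\]
\end{prop}

\begin{proof}
In type $S$, choose $z_3,\dots,z_m\in A$, as many of them as possible in $\fn$. In all types, the hypothesis then shows that
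\[
\cU=\{v\in W'_E\mid v(\fn)=0\}\subset\Der_FE
\]
is non-zero. Let $t$ generate $\cL_\kappa^\nabla$. The $E$-space $\cN=\fn/\fn^2$ has the alternating form $\langle f,f'\rangle=\pi_t(df)(f')$. Let $\cN_0$ be its radical. Thus $f\in\cN_0$ if and only if $\pi_t(df)\in\cU$.

We first find $D=\cD(g)$ and a generator $t$ with the following property:
\begin{itemize}
\item[$(*)$] $D$ preserves $\fn$, is not nilpotent on $E$, and $Dt=\mu t$ in $\cL_E$ with $\mu\in F$.
\end{itemize}
Non-nilpotence is an open condition and $F$ is infinite. So in a family parametrized by an open subset of an affine space over $F$, it suffices to find a non-nilpotent member over $\kappa$. Let $\mathfrak M$ be the maximal ideal of $E\otimes_F\kappa$.

\emph{Case 1: $\partial=\pi_t(df)$ is non-zero in $\cU$ for some $f\in\cN_0$.} Put $b=-\cD(t)(f)\in E$. By (\ref{eq:jacobi}), for $h\in A$ the field $\cD(hft)$ preserves $\fn$, induces $h\partial$ on $E$, and sends $t$ to $hbt$ in $\cL_E$. Choose $x\in E$ with $\partial x\ne0$. For general $a\in F$, take
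\[
h=\frac{x-a}{\partial x+(x-a)b}.
\]
Then $\cD(hft)$ fixes the generator $(x-a)t$ of $\cL_E$. Over $\kappa$, consider the value of $a$ for which $x-a\in\mathfrak M$. The denominator is then a unit, and $h\partial$ preserves $\mathfrak M$ and fixes the non-zero class of $x-a$ in $\mathfrak M/\mathfrak M^2$. So $(*)$ holds for general $a\in F$, with $\mu=1$ and the generator $(x-a)t$.

\emph{Case 2: $\pi_t(df)=0$ in $W_E$ for all $f\in\cN_0$.} We claim that $d\cN_0$ annihilates $W'_E$. It annihilates $\im\pi_t$, so only type $K$ needs an argument. If the claim fails there, then $\cU\subset\cH_E$. Derivations preserving $\fn$ are closed under brackets, so $\cU$ is isotropic for the Levi form. A non-zero $v\in\cU$ is thus $\pi_t(\eta)$ for some $\eta$ vanishing on $\cU$. Then $\eta=df$ with $f\in\fn$, and $f\in\cN_0$, a contradiction.

By the claim, for every $g$ the functional $\cD(g)\colon\cN\to E$ equals $\langle f,-\rangle$ for some $f\in\fn$. Then $\cD(g-ft)$ preserves $\fn$. We may therefore assume that $\cD(t)$ preserves $\fn$. The set
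\[
A'=\{h\in A\mid\cD(ht)\fn\subset\fn\}=\{h\in A\mid\pi_t(dh)\fn\subset\fn\}
\]
is then a subalgebra with $A'+\fn=A$.

Suppose that $\pi_t(dx)(y)\ne0$ in $E$ for some $x,y\in A'$. Over $\kappa$, put $h=(x-x(0))(y-y(0))$. Then $\cD(ht)$ preserves $\mathfrak M$, and multiplies the non-zero class of $x-x(0)$ in $\mathfrak M/\mathfrak M^2$ by a non-zero scalar.

Suppose instead that $\pi_t(dA')=0$ in $W_E$. Then $\cD(t)\ne0$ on $E$. For otherwise $W'_E=\pi_t(d\cN)$, and $\cU\neq0$ would put us in Case 1. Now $\cD(ht)=h\cD(t)$ on $E$, and for a suitable $h\in A'$ this derivation fixes a non-zero element.

In either situation, $\cD(ht)$ is non-nilpotent on $E$ for a general unit $h\in A'$. It kills the generator $ht$, so $(*)$ holds with $\mu=0$.

\emph{The eigenvalues on $\cN$.} Take $D=\cD(g)$ and $t$ as in $(*)$. The map $\cD$ is $D$-equivariant, so
\[
D\langle f,f'\rangle=\langle Df,f'\rangle+\langle f,Df'\rangle+\mu\langle f,f'\rangle.
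\]
Fix a symplectic basis $(r_i,s_i)$ of $\cN/\cN_0$. Consider the operator over the derivation $D|_E$ with $r_i\mapsto0$ and $s_i\mapsto-\mu s_i$. It satisfies the same identity, so it differs from $D$ by an element of $\mathfrak{sp}_E(\cN/\cN_0)$. Adding $ff't$ to $g$, with $f,f'\in\fn$, preserves $(*)$ and changes the action on $\cN$ by $\langle f',-\rangle f+\langle f,-\rangle f'$. These operators span the symplectic algebra. We can thus arrange $Dr_i=0$ and $Ds_i=-\mu s_i$.

Put $\Lambda'=\Lambda(E)+\F_p\mu$. The eigenvalues of $D$ on $\cN/\cN_0$ now lie in $\Lambda'$. The map $\pi_t\colon\cN_0\to\Der_FE$ intertwines $D+\mu$ with $\operatorname{ad}D$, whose eigenvalues lie in $\Lambda(E)$. By (\ref{eq:A}), its kernel embeds in the kernel of $\pi_t$ on $E\otimes\Omega_{A/F}$. The latter has a basis consisting of the $\theta_{ij}$, together with the $dz_i$ in type $S$, or a lift of $\omega/t$ in type $K$. The operator $D$ kills $\theta_{ij}$ and $dz_i$, and multiplies $\omega/t$ by $-\mu$. Hence $\Lambda(\cN)\subset\Lambda'$. The $\fn$-adic filtration gives $\Lambda(A)\subset\Lambda'$.

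It remains to ensure that $D\in L_\kappa^\nabla$. This is automatic in type $S$. In types $H$ and $K$, suppose first that $\fn\ne0$. Then $\fn^3\neq0$ by (\ref{eq:A}), and Lemma \ref{lem:basic}(2) lets us correct $g$ by an element of $\fn^3t$. This does not change the action on $A/\fn^2$. If $\fn=0$, then $A=E$, and we simply take any non-nilpotent element of $L_\kappa^\nabla$. One exists by Engel's theorem.
\end{proof}

\subsection{Retract rationality for the Cartan types}

\begin{thm}\label{thm:cartan}
Let $p>3$, and let $L$ be a simple Lie algebra of Cartan type.
\begin{enumerate}
\item Every $\Gamma(L)$-torsor over a field becomes liftable over an extension of degree prime to $p$. Hence $B\Gamma(L)$ is $\ell$-retract rational for every prime $\ell$.
\item $B\Gamma(L)$ is retract rational if $L=W(m;\bm n)$. The same holds if $\bm n=\bm1$, the form is of the first kind, and $L$ is of type $S$, or of type $H$ with $m=2$.
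\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas \ref{lem:crit} and \ref{lem:dict}, we may work with a $\g$-connection $\nabla$ over $\kappa$. If $L=W$, or if $d\fn$ spans $W_E^*$, then $\nabla$ is liftable by Proposition \ref{prop:trans}. This includes the case of degree $1$. Otherwise we take $D$ and $\mu$ from Proposition \ref{prop:field}, and argue by induction on the degree.

(1) After an extension of degree prime to $p$, the group $\operatorname{Aut}(\overline F/F)$ acts on $\Lambda(E)$ through a $p$-group. So there is a non-zero invariant homomorphism $\rho\colon\Lambda(E)\to\F_p$. As $\mu\in F$, it extends to an invariant homomorphism on $\Lambda'=\Lambda(E)+\F_p\mu$.

Let $Q$ be the unique additive polynomial of degree less than $|\Lambda'|$ which agrees with $\rho$ on $\Lambda'$. By invariance, its coefficients are purely inseparable over $F$. For large $s$, the element $D_1=Q^{p^s}(D)$ therefore lies in $\g_\kappa^\nabla$, and acts as $\rho(\lambda)$ on the generalized $\lambda$-eigenspace of $D$. So $D_1$ is toral, preserves $\fn$, and is non-zero on $E$.

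Let $A_i$ and $E_i$ be its eigenspaces. Since $E$ is a field, we can choose $0\ne a\in E_1\subset\kappa$. By (\ref{eq:twist}), the horizontal algebra of $\nabla'=\nabla+D_1\,da/a$ is $\bigoplus a^{-i}A_i$. Its image in $\kappa$ is $\sum a^{-i}E_i=E_0$. Thus the degree of $\nabla'$ is $[E:F]/p$. By induction, $\nabla'$ becomes liftable over an extension of degree prime to $p$. So does $\nabla$, by Proposition \ref{prop:twist}.

(2) We show that in the stated cases the degree can be lowered without extending $\kappa$. Here $g\in A$, and $D$ kills $g$ and $z_3,\dots,z_m$. The algebra $A\otimes\overline F$ is generated by the $z_i$ and two eigenvectors of the semisimple part of $D$. If their eigenvalues were independent over $\F_p$, we would have $g\in\overline F[z_3,\dots,z_m]$, and so $D=0$. Hence $\Lambda(A)=\Lambda(E)$ has order $p$.

Construct $D_1$ as above from an isomorphism $\Lambda(A)\simeq\F_p$. It is defined over a cyclic extension $\kappa'/\kappa$ of degree $\nu$ dividing $p-1$. The Galois group acts by $\sigma(D_1)=\chi(\sigma)D_1$, for a character $\chi$ with values in $\F_p^*$. Choose a non-zero $a\in E\kappa'^p$ with $D_1a=\nu^{-1}a$. Put $a'=\prod_\sigma\sigma(a)^{\chi(\sigma)}$, using integer representatives for the exponents. Then
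\[
D_1a'=a',\qquad \Tr_{\kappa'/\kappa}(D_1\,da/a)=D_1\,da'/a'.
\]
By the computation in (1), the connection $\nabla+\Tr_{\kappa'/\kappa}(D_1\,da/a)$ over $\kappa$ has smaller degree. It is liftable by induction, and Proposition \ref{prop:twist} completes the proof.
\end{proof}

The two non-graded families in Theorem \ref{int:global}(2) are defined by the forms $(1-x^{(p-1,\dots,p-1)})\,dx_1\wedge\dots\wedge dx_m$, which are of the first kind. Theorems \ref{int:main} and \ref{int:global} now follow from Theorems \ref{thm:classical} and \ref{thm:cartan} and the classification.

\end{document}
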